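# Multi-unit and near-linear extended formulations for reduced-form auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaei, Fu, Haghpanah, Hartline and Malekian showed that the feasible interim allocation rules of a single-item auction with $D$ types in total are the projection of a linear system of size $O(D^2)$. For $k$ units they gave a separation oracle instead. We give an explicit exact formulation of size $O(kD^2)$ for $k$ units and any independent priors. For $n$ bidders whose priors have $\lambda$-bit weights, we give an exact formulation of size $O(kn\lambda^2D\log D)$. For fixed $n$ and $\lambda$ this is $O(D\log D)$, which is optimal and is new even for one item. The upper bounds extend to matroid constraints of small width.

## 1. Setting and previous results

There are $n$ independent bidders with disjoint, finite, nonempty type sets $T_1,\dots,T_n$. Type $t$ has probability $f(t)>0$. Put
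$$T=\bigcup_iT_i,\qquad D=|T|,\qquad m=\max_i|T_i|.$$
We write $T_{<i}$ and $T_{\le i}$ for the corresponding unions, and $x(S)=\sum_{t\in S}x(t)$. Vectors indexed by a subset of $T$ are extended by zero.

The set of served bidders must be independent in a matroid $M$ on $[n]$ with rank function $\rho_M$. For a $k$-unit auction, $M$ is uniform of rank $k$.

The (normalized) *reduced form* of an allocation rule is the vector $x\in\mathbb R^T$, where $x(t)$ is the probability that type $t$ is realized and served. Let $P$ be the polytope of all reduced forms. For $S\subseteq T$, let $R(S)$ be the random set of bidders whose types lie in $S$, and let $g(S)=\mathbb E\,\rho_M(R(S))$. For a total order $\pi$ on $T$, let $x^\pi$ be the reduced form of the greedy rule that considers bidders in the $\pi$-order of their types.

We use the following known result. It is Border's theorem for one item [4], and it is proved for $k$ units and for matroids in [2]. The second sentence follows from Edmonds' description of polymatroid vertices [7].

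**Fact.** $P=\{x\ge0: x(S)\le g(S)\text{ for all }S\subseteq T\}$. Each $x^\pi$ is a vertex of $P$, and $P$ consists of the nonnegative vectors that are dominated by a convex combination of the $x^\pi$.

An *extended formulation* of $P$ is a linear system whose solution set projects onto $P$. Its *size* is its total number of variables, constraints and nonzero coefficients. The *extension complexity* $\operatorname{xc}(P)$ is the least number of inequalities in an extended formulation.

**Previous results.**

- Alaei et al. [2] gave a formulation of size $O(D^2)$ for one item, based on token passing. For $k$ units they optimize over the exponentially many inequalities of the Fact using a separation oracle.
- Cai, Daskalakis and Weinberg [5] gave a near-linear-time separation algorithm for one item. It checks only linearly many inequalities, but these depend on the point being tested, so they are not a formulation of $P$.
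- Che, Kim and Mierendorff [6] extended Border's theorem to multi-unit capacity constraints, with exponentially many inequalities. See [12] for recent work on the asymmetric Border inequalities.
- Gopalan, Nisan and Roughgarden [9] showed that membership in $P$ is #P-hard for graphic matroids. Their account of the positive results lists compact formulations only in the single-item case.

To my knowledge, $O(D^2)$ has remained the best bound for one item, and no polynomial-size formulation was known for general $k$.

## 2. New results

For $0\le i\le n$, let
$$\mathcal M_i=\{(M/Z)|[i]: Z\subseteq\{i+1,\dots,n\}\},\qquad w=\max_i|\mathcal M_i|.$$
Thus $\mathcal M_n=\{M\}$, and $N\in\mathcal M_i$ implies $N\backslash i,\ N/i\in\mathcal M_{i-1}$. We call $w$ the *width*.

**For $k$ units, $w\le k+1$**, because all these minors are uniform of rank at most $k$.

As a second example, take $k$ units with quotas $c_j$ on groups $G_j$ that partition the bidders, and number each group consecutively. Here $\rho_M(E)=\min(k,\sum_j\min(c_j,|E\cap G_j|))$. A minor depends on $Z$ only through two numbers, each truncated at $k$: the size of $Z$ in the group of $i$, and the contribution of the later groups to the sum. Hence $w\le(k+1)^2$.

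A prior has *$\lambda$-bit weights* if each bidder's probabilities are proportional to positive integers smaller than $2^\lambda$. Uniform priors have $\lambda=1$. Empirical distributions of $\operatorname{poly}(D)$ samples have $\lambda=O(\log D)$.

**Theorem 1.**

(a) For every prior, $P$ has an extended formulation of size $O(wD^2)$.

(b) For priors with $\lambda$-bit weights, $P$ has an extended formulation of size $O(wn\lambda^2D\log 2m)$.

(c) For every prior and every $0<\varepsilon<1$, there is a polytope $Q$ with $(1-\varepsilon)P\subseteq Q\subseteq P$ that has an extended formulation of size $O(wnD\log^2(2D/\varepsilon)\log 2m)$.

The formulations are explicit, given the minors and their deletion–contraction relations.

**Theorem 2.** Suppose there are $k$ units, $1\le k<n$, and every bidder has $m$ types. Then $\operatorname{xc}(P)\ge n\log_2(m!)$. Consequently, for fixed $n$ and $\lambda$, such instances with $\lambda$-bit weights have $\operatorname{xc}(P)=\Theta(D\log D)$.

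| Setting | Previous bound | This paper |
|---|---|---|
| $k$ units, any prior | no polynomial bound | $O(kD^2)$ |
| One item, uniform priors | $O(D^2)$ | $O(nD\log D)$ |
| One item, $O(\log D)$-bit weights | $O(D^2)$ | $O(nD\log^3D)$ |
| $k$ units, $O(\log D)$-bit weights | no polynomial bound | $O(knD\log^3D)$ |

**Ideas used from elsewhere.** For $k=1$, the formulation in (a) is essentially the token-passing system of [2]. Merging equal minors in a deletion–contraction recursion is familiar from the computation of Tutte polynomials [11]. The sorting-network relaxation and the face-counting lower bound are due to Goemans [8]. The main new tool is Lemma 5. It folds a grid along antidiagonals, an idea suggested by Batcher's merging networks [3] and by the folding constructions of [10].

## 3. Proof of Theorem 1(a)

A direct extension of token passing would track the set of $k$ current winners, and so would need about $D^k$ states. Instead we track only the distribution of the winner who would be displaced next. This distribution is a difference of two reduced forms, so it is linear in our variables.

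Call $N\in\mathcal M_i$, $i\ge1$, *ordinary* if $i$ is neither a loop nor a coloop of $N$.

**Lemma 3.** Let $N\in\mathcal M_i$ be ordinary. Fix an order on $[i]$, and let $\mathsf B(\cdot)$ denote the greedy basis for this order. There is $j\in[i-1]$ with $\mathsf B(N\backslash i)=\mathsf B(N/i)\sqcup\{j\}$. Moreover, $\mathsf B(N)=\mathsf B(N\backslash i)-j+i$ if $i$ precedes $j$, and $\mathsf B(N)=\mathsf B(N\backslash i)$ otherwise.

*Proof.* For $E\subseteq[i-1]$ put $d(E)=\rho_N(E+i)-\rho_N(E)$. Along the prefixes of $[i-1]$ in the given order, $d$ is nonincreasing, starts at 1 and ends at 0. Let $j$ be the element at which it drops.

Greedy selects an element exactly when that element raises the rank of its predecessors. We have $\rho_{N/i}(E)=\rho_N(E)+d(E)-1$. So the runs on $N\backslash i$ and $N/i$ agree except at $j$, which is selected only in $N\backslash i$.

In $N$, elements before $i$ are treated as in $N\backslash i$, and elements after $i$ as in $N/i$. Element $i$ is selected exactly when $d$ equals 1 on its set of predecessors, that is, when $i$ precedes $j$. ∎

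Let $x_N^\pi\in\mathbb R^{T_{\le i}}$ be the reduced form of the greedy rule on $N\in\mathcal M_i$. For ordinary $N$, $a\in T_i$ and $b\in T_{<i}$, put
$$y_N^\pi=x^\pi_{N\backslash i}-x^\pi_{N/i},\qquad z_N^\pi(a,b)=f(a)\,y_N^\pi(b)\,\mathbf 1[a\text{ precedes }b\text{ in }\pi].$$
By Lemma 3, $y_N^\pi(b)$ is the probability that the distinguished bidder $j$ has type $b$, so it is nonnegative. This event depends only on the first $i-1$ bidders. Independence and Lemma 3 therefore give
$$x_N^\pi(a)=\sum_bz_N^\pi(a,b),\qquad x_N^\pi(b)=x^\pi_{N\backslash i}(b)-\sum_az_N^\pi(a,b).\tag{1}$$

Our formulations have a vector of variables $X_N\in\mathbb R^{T_{\le i}}$ for each $N\in\mathcal M_i$. For the empty matroid this is the zero vector. If $i$ is a loop or coloop of $N$, then $N\backslash i=N/i$, and we impose
$$X_N=X_{N\backslash i}\text{ on }T_{<i},\qquad X_N=\rho_N(\{i\})\,f\text{ on }T_i.\tag{2}$$
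The vectors $x_N^\pi$ satisfy (2). For ordinary $N$, write $Y_N=X_{N\backslash i}-X_{N/i}$.

**Lemma 4.** Fix $S\subseteq T$. Suppose that (2) holds, and that for each $i$ every ordinary $N\in\mathcal M_i$ satisfies
$$X_N(T)=X_{N\backslash i}(T),\tag{3}$$
$$X_N(S)-X_{N\backslash i}(S)\le f(S\cap T_i)\,Y_N(T\setminus S).\tag{4}$$
Then $X_M(S)\le g(S)$.

*Proof.* By (2), (3) and induction, $X_N(T)$ equals the rank of $N$. Hence $Y_N(T)=1$ for ordinary $N$. With $\mu=f(S\cap T_i)$, inequality (4) becomes
$$X_N(S)\le(1-\mu)X_{N\backslash i}(S)+\mu\big(\rho_N(\{i\})+X_{N/i}(S)\big).$$
By (2), this also holds when $N$ is not ordinary. Conditioning on whether $i\in R(S)$ shows that $g_N(S)=\mathbb E\,\rho_N(R(S)\cap[i])$ satisfies the same recursion with equality. Induction on $i$ gives $X_N(S)\le g_N(S)$. ∎

**The formulation.** Impose $0\le x\le X_M$ and (2). For every ordinary $N\in\mathcal M_i$, $a\in T_i$ and $b\in T_{<i}$, impose
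$$0\le z_N(a,b)\le f(a)Y_N(b),$$
$$X_N(a)=\sum_bz_N(a,b),\qquad X_N(b)=X_{N\backslash i}(b)-\sum_az_N(a,b).$$
The size is $O(w\sum_i|T_i|D)=O(wD^2)$.

Every solution satisfies (3). It also satisfies (4) for every $S$, because
$$X_N(S)-X_{N\backslash i}(S)=\sum_{a\in S,\,b\notin S}z_N(a,b)-\sum_{a\notin S,\,b\in S}z_N(a,b)\le f(S\cap T_i)\,Y_N(T\setminus S).$$
So $x\in P$, by Lemma 4 and the Fact.

Conversely, by (1), setting $X_N=x_N^\pi$, $z_N=z_N^\pi$ and $x=x^\pi$ gives a solution. The projection onto $x$ is convex and is downward closed in the nonnegative orthant. By the Fact it contains $P$. ∎

## 4. Certifying $H^2$ inequalities in size $O(H\log H)$

For integers $u,v$, let $\sigma(v)=1$ if $v\ge0$ and $\sigma(v)=-1$ otherwise. Define
$$\nu(u,v)=\frac{|u|-\sigma(v)u}{2}=\begin{cases}\max(u,0),&v<0,\\ \max(-u,0),&v\ge0.\end{cases}$$

On a rectangle of integer points, use local coordinates $(\alpha,\beta)$ measured from the lower left corner. Call a function on the rectangle *split* if it has the form
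$$\varphi_0(\alpha)+\varphi_1(\beta)+\alpha\,\varphi_2(\beta).$$
In a linear system we represent such a function by the values of $\varphi_0,\varphi_1,\varphi_2$, which we call its coefficients. Split functions form a vector space, and they remain split on subrectangles. Every translate of $\nu$ is split.

A split function $\psi$ that vanishes at all points with $\beta=0$ or $\alpha\in\{0,1\}$ vanishes everywhere, because $\psi(\alpha,\beta)-\psi(\alpha,0)$ is affine in $\alpha$. This gives the following observation.

> **(E)** Equality of two split functions on an $r\times s$ rectangle is equivalent to their equality at $O(r+s)$ specified points.

Call a function *certified* if it is the sum of a nonnegative function of $\alpha$ and a nonnegative function that is affine in $\alpha$ for each fixed $\beta$. Certified functions are nonnegative. On an $h\times h$ square, a function is certified exactly when it has a split representation with
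$$\varphi_0\ge0,\qquad\varphi_1\ge0,\qquad\varphi_1+(h-1)\varphi_2\ge0.$$
By (E), the requirement that a given split function on such a square be certified is a homogeneous linear system of size $O(h)$.

**Lemma 5.** Let $H\ge2$ be a power of two, and let $\Omega=\{0,\dots,H-1\}^2$. There is an explicit homogeneous linear system $\Gamma_H$ of size $O(H\log H)$, whose variables include the coefficients of a split function $\Phi$ on $\Omega$, with two properties:

1. In every solution, $\Phi\ge0$ on $\Omega$.
2. Every nonnegative combination of the functions $(p,q)\mapsto\nu(p-p',q-q')$, for $(p',q')\in\Omega$, occurs as $\Phi$ in some solution.

*Proof.* **The system.** For $h=1,2,4,\dots,H$, divide $\Omega$ into $h\times h$ squares, called $h$-blocks. Block $(I,J)$ has lower left corner $(Ih,Jh)$. Its *colour* is $(I+J,\ I\bmod 11)$.

For each $h$ and each colour, introduce the $3h$ coefficients of one split function, and use that function on all $h$-blocks of that colour. This defines a function $\Phi_h$ on $\Omega$ using $O(H)$ variables. Put $\Phi=\Phi_H$, and impose:

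- $\Phi_1\ge0$, which is one inequality per colour;
- for each $h<H$, the function $\Phi_{2h}-\Phi_h$ is certified on every $h$-block.

Property 1 follows from $\Phi_H\ge\Phi_{H/2}\ge\dots\ge\Phi_1\ge0$.

**Size.** Call the $2h$-block containing an $h$-block its *parent*. Suppose two $h$-blocks have the same value of $(I+J,\ I\bmod22)$. Their indices then differ by a multiple of $(22,-22)$. So they have the same colour, their parents have the same colour, and they occupy the same position within their parents. Their constraints are therefore identical, and we impose only one copy. This leaves at most $44H/h$ systems of size $O(h)$ for each $h$. The total size is $O(H\log H)$.

**Property 2.** The system is homogeneous, so it suffices to treat a single $(p',q')$. For an $h$-block $(I,J)$ put
$$U=Ih-p',\qquad V=Jh-q',\qquad W=U+V.$$
We classify the block and define $\Phi_h$ on it as follows.

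- The block is **off** if $|W|>2h$. Set $\Phi_h=0$.
- It is **near** if $|W|\le2h$ and $|U-11hs|\le3h$ for some integer $s$, which is then unique. Set $\Phi_h=\nu(U-11hs+\alpha,\ V+11hs+\beta)$.
- Otherwise it is **far**. Set $\Phi_h=2h$.

These functions are split and nonnegative. They depend only on the colour, because shifting $(I,J)$ by $(11,-11)$ shifts $(U,V)$ by $(11h,-11h)$. The unique $H$-block is near with $s=0$, so $\Phi_H(p,q)=\nu(p-p',q-q')$.

It remains to show that $\Phi_{2h}-\Phi_h$ is certified on each $h$-block. The parent's values of $U$ and $V$ each differ from the block's by at most $h$. This has two consequences.

First, if the block is not off, then the parent has $|W|\le4h$ and is not off either.

Second, if the parent is near, then on the block we have $\Phi_{2h}=\nu(U^\circ+\alpha,\ V^\circ+\beta)$, where
$$U^\circ\equiv U\pmod{22h},\qquad|U^\circ|\le7h,\qquad U^\circ+V^\circ=W.\tag{5}$$

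*Case 1: the block is off.* If the parent is off or far, the difference is a nonnegative constant. If the parent is near, the difference is $\nu(U^\circ+\alpha,V^\circ+\beta)$. Since $|W|>2h$, at least one of the following holds.

- $|V^\circ|>h$. Then $\sigma(V^\circ+\beta)$ is constant on the block, so the difference is a nonnegative function of $\alpha$.
- $|U^\circ|>h$. Then $U^\circ+\alpha$ has constant sign, so the difference is nonnegative and is affine in $\alpha$ for each $\beta$.

*Case 2: the block is far.* If the parent is far, the difference is $4h-2h\ge0$. Suppose the parent is near. Since the block is far, (5) forces $|U^\circ|>3h$. As $|W|\le2h$, the number $V^\circ$ has the opposite sign to $U^\circ$, and $|V^\circ|>h$. Hence $\Phi_{2h}=|U^\circ+\alpha|\ge2h$ on the block. The difference is a nonnegative function of $\alpha$.

*Case 3: the block is near.* Put $\tilde U=U-11hs$ and $\tilde V=V+11hs$. If the parent is near, then $U^\circ\equiv\tilde U\pmod{11h}$ and $|U^\circ-\tilde U|\le10h$. Thus $(U^\circ,V^\circ)=(\tilde U,\tilde V)$, and the difference is zero.

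If the parent is far, put $u=\tilde U+\alpha$ and $v=\tilde V+\beta$, so that $|u|\le4h$. The difference is
$$4h-\nu(u,v)=\frac{4h-|u|}{2}+\frac{4h+\sigma(v)u}{2}.$$
Both terms are nonnegative. The first depends only on $\alpha$, and the second is affine in $\alpha$ for each $\beta$. ∎

## 5. Proof of Theorem 1(b)

**Proposition 6.** Suppose $T$ is partitioned into $C$ classes of size at most $c$, where each class consists of equally likely types of a single bidder. Then $P$ has an extended formulation of size $O(wCD\log2c)$.

*Proof.* Fix an enumeration of each class. Call a set $S\subseteq T$ *initial* if it meets each class in an initial segment. Call an order on $T$ *aligned* if it agrees with the enumeration on each class. The formulation has two parts. The first enforces the inequalities of the Fact for initial sets, and the second reduces all sets to initial ones.

**Part I.** Keep the variables $X_N$ and the constraints (2). Consider an ordinary $N\in\mathcal M_i$ and two classes
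$$A=\{a_1,a_2,\dots\}\subseteq T_i,\qquad B=\{b_1,b_2,\dots\}\subseteq T_{<i}.$$
Let $f_A$ be the common probability of the types in $A$. In place of the $|A||B|$ variables $z_N(a,b)$, introduce "gains" $G_{AB}\in\mathbb R^A$ and "losses" $L_{AB}\in\mathbb R^B$. We suppress their dependence on $N$. For $a\in A$ and $b\in B$ impose
$$X_N(a)=\sum_{B'}G_{AB'}(a),\qquad X_N(b)=X_{N\backslash i}(b)-\sum_{A'}L_{A'B}(b),\qquad G_{AB}(A)=L_{AB}(B).\tag{6}$$
Here $A'$ ranges over the classes in $T_i$, and $B'$ over those in $T_{<i}$.

For $0\le p\le|A|$ and $0\le q\le|B|$, define
$$\Delta_{AB}(p,q)=p\,f_A\sum_{s>q}Y_N(b_s)-\sum_{s\le p}G_{AB}(a_s)+\sum_{s\le q}L_{AB}(b_s).$$
This function is split. Its coefficients are partial sums, which we define by recurrences of total size $O(|A|+|B|)$.

Let $H$ be the least power of two greater than $\max(|A|,|B|)$. Add a fresh copy of $\Gamma_H$, and use (E) to require that $\Delta_{AB}=\Phi$ on the domain of $\Delta_{AB}$.

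**Part II** (following Goemans [8]). Introduce $x'\in\mathbb R^T$ and impose $0\le x\le x'$. For each class $A$, take a network with $O(|A|\log2|A|)$ comparators that sorts into nonincreasing order [1]. Its inputs are $x'|_A$ and its outputs are $X_M|_A$. For a comparator with inputs $\xi,\eta$, "max" output $\xi'$ and "min" output $\eta'$, impose
$$\xi'+\eta'=\xi+\eta,\qquad\xi'\ge\xi,\qquad\xi'\ge\eta.$$

Actually sorting the inputs satisfies these constraints. In addition, every solution satisfies
$$x'(S)\le X_M(S^*)\quad\text{for all }S\subseteq T,\tag{7}$$
where $S^*$ is the initial set that has as many elements as $S$ in each class. To see this, sort the indicator vector of $S$ through the same networks. Its inner product with the vector of wire variables does not decrease at any comparator, and it ends as the indicator vector of $S^*$.

**Every solution has $x\in P$.** Equations (6) imply (3). Let $S$ be initial, and fix an ordinary $N\in\mathcal M_i$. By Lemma 5(1) and (6),
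$$0\le\sum_{A,B}\Delta_{AB}(|S\cap A|,|S\cap B|)=f(S\cap T_i)\,Y_N(T\setminus S)-X_N(S)+X_{N\backslash i}(S).$$
This is (4). So Lemma 4 gives $X_M(S)\le g(S)$ for every initial $S$.

For arbitrary $S$, the value $g(S)$ depends only on the numbers $f(S\cap T_i)$, so $g(S)=g(S^*)$. Then (7) gives
$$x(S)\le x'(S)\le X_M(S^*)\le g(S^*)=g(S).$$

**Every $x\in P$ extends to a solution.** As in Section 3, it suffices to treat $x=x^\pi$. Relabel the types within each class so that $\pi$ becomes an aligned order $\tau$. The relabelling preserves bidders and probabilities, so $x^\tau$ is a rearrangement of $x^\pi$ within each class.

By submodularity, moving a bidder earlier in the greedy order cannot cause her to lose service. Hence $x^\tau$ is nonincreasing on each class, and it is the classwise sorted version of $x^\pi$. Part II can therefore be satisfied with $x'=x^\pi$ and $X_M=x^\tau$.

In Part I, set
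$$X_N=x_N^\tau,\qquad G_{AB}(a)=\sum_{b\in B}z_N^\tau(a,b),\qquad L_{AB}(b)=\sum_{a\in A}z_N^\tau(a,b).$$
Then (2) holds, and (6) follows from (1). Since $\tau$ is aligned, the types of $A$ that precede $b_s$ are $a_1,\dots,a_{p_s}$ for some $0\le p_s\le|A|$. Therefore
$$\Delta_{AB}(p,q)=\sum_sf_A\,y_N^\tau(b_s)\Big(p\,\mathbf 1[q<s]-\min(p,p_s)+p_s\,\mathbf 1[q\ge s]\Big).$$
The expression in parentheses equals $\nu(p-p_s,\ q-s)$. Also $(p_s,s)\in\Omega$ and $y_N^\tau\ge0$. By Lemma 5(2), the remaining variables can be chosen feasibly.

**Size.** A triple $(N,A,B)$ contributes $O((|A|+|B|)\log2c)$. Each pair of classes occurs with at most $w$ minors, and the sum of $|A|+|B|$ over unordered pairs of classes is at most $CD$. The vectors $X_N$ and the constraints (2) contribute $O(wnD)$, and $n\le C$. Part II contributes $O(D\log2c)$. ∎

**Proof of Theorem 1(b).** Write the integer weight of each type in binary. Replace the type by one piece of weight $2^\ell$ for each nonzero bit $\ell$.

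The original polytope is the image of the new one under the linear map that adds up the pieces of each type. Indeed, a rule for the original instance can be run on the new one by ignoring which piece was drawn. Conversely, a rule for the new instance can be run on the original one by sampling each bidder's piece conditionally on her type.

The new instance has at most $\lambda D$ types. Grouping them by bidder and bit position gives at most $n\lambda$ classes, each of size at most $m$. Proposition 6 now gives size $O(wn\lambda^2D\log2m)$. ∎

## 6. Proof of Theorem 1(c)

Bidders who are loops of $M$ are never served, so we may assume that there are none. Put $\delta=\varepsilon/2$, and let $K=\{t:f(t)<\delta/D\}$ be the set of rare types. Then $f(K)\le\delta$. We claim that for every $S$,
$$g(S)\le g(S\setminus K)+f(S\cap K)\le(1+\delta)\,g(S).\tag{8}$$

The first inequality follows from subadditivity of rank. For the second, take $t\in S\cap K$ and consider the event that $t$ is the only realized type in $S$. These events are disjoint for different $t$, and on each of them $\rho_M(R(S))-\rho_M(R(S\setminus K))=1$. The event for $t$ has probability at least
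$$f(t)\Pr[R(S)=\emptyset]\ge f(t)\,(1-g(S)),$$
since a nonempty set of bidders has rank at least 1. Summing over $t$ gives $g(S)-g(S\setminus K)\ge f(S\cap K)-\delta g(S)$, which proves (8).

Let $\lambda=\lceil\log_2(D/\delta^2)\rceil$. For each $t\notin K$, round $f(t)$ down to a multiple $\tilde f(t)$ of $2^{-\lambda}$. Then $(1-\delta)f(t)\le\tilde f(t)\le f(t)$. Delete the types in $K$, and put each bidder's remaining probability, if any, on a dummy type. The new instance has at most $2D$ types, at most $m+1$ per bidder, and $(\lambda+1)$-bit weights.

Let $\tilde g$ be its expected rank function. For $S\subseteq T\setminus K$,
$$(1-\delta)\,g(S)\le\tilde g(S)\le g(S).\tag{9}$$
This holds because the new random set can be obtained from $R(S)$ by keeping each member with probability at least $1-\delta$. In expectation this keeps at least a $1-\delta$ fraction of a basis of $R(S)$.

Let $\tilde P$ be the projection of the new polytope onto the coordinates in $T\setminus K$. By the Fact, it is defined by $x\ge0$ and $x(S)\le\tilde g(S)$ for $S\subseteq T\setminus K$. Set
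$$Q=\frac1{1+\delta}\Big(\tilde P\times\prod_{t\in K}[0,f(t)]\Big).$$
By (8) and (9), $Q\subseteq P$. Every $x\in P$ satisfies $x(t)\le f(t)$, so (9) also gives $\frac{1-\delta}{1+\delta}P\subseteq Q$. Finally, $\frac{1-\delta}{1+\delta}\ge1-\varepsilon$. The size bound follows from Theorem 1(b). ∎

## 7. Proof of Theorem 2

Choose an ordering of each $T_i$; there are $(m!)^n$ choices. Form $\pi$ in $m$ rounds, where round $s$ lists the $s$-th type of each of the bidders $1,\dots,n$.

For $t\in T_i$, the ratio $x^\pi(t)/f(t)$ is the probability that fewer than $k$ other bidders precede $t$. Between two consecutive types of bidder $i$ lies one type of every other bidder. With positive probability all these $n-1\ge k$ types are realized. In that case the earlier type of $i$ would win and the later one would lose. So the ratio strictly decreases along the chosen ordering of $T_i$.

Thus $x^\pi$ determines all the chosen orderings, and $P$ has at least $(m!)^n$ vertices. Following [8], we note that a polyhedron described with $r$ inequalities has at most $2^r$ nonempty faces. The preimages of distinct vertices of its projection are distinct nonempty faces. Hence
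$$\operatorname{xc}(P)\ge n\log_2(m!)=\Omega(D\log m).$$
For fixed $n$ and $\lambda$, this is $\Omega(D\log D)$ and matches Theorem 1(b). ∎

## 8. Consequences and limits

The reduction of [2] expresses the optimal revenue as the maximum, over $P$, of a sum of single-agent revenue functions. Suppose the single-agent problems are linear programs in which the allocation constraint enters linearly. This holds for the unit-demand and private-budget models of [2]. Theorem 1 then gives **one explicit polynomial-size linear program for the exactly optimal $k$-unit auction**. Its size is the bound of Theorem 1 plus the sizes of the single-agent programs.

The resulting reduced form can be implemented in polynomial time as a mixture of greedy rules, as in [2]. Unlike in single-item token passing, we do not read the ex post rule directly from the auxiliary variables.

For one item, Theorem 1(b) improves on $O(D^2)$ when $n\lambda^2\log2m=o(D)$, that is, when bidders have many types. The improvement is asymptotic, and we have not optimized the constants. Two questions are left open: whether the factor $n$ can be removed, and whether an exact subquadratic formulation exists for arbitrary real probabilities.
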